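\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Sharp bounds for piecewise linear systems with two zones]
{Sharp bounds for invariant cones and limit cycles of piecewise linear systems with two zones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34A36, 34C05, 34C07, 34C45}
\keywords{Piecewise linear systems, Limit cycles, Invariant cones, Lum--Chua's conjecture, Poincar\'e half-maps}

\begin{abstract}
A planar piecewise linear system with two zones separated by a line has at most one limit cycle if it is continuous, and at most three distinct crossing limit cycles in general. These systems form a proper subfamily of the homogeneous piecewise linear systems in $\R^3$ with two zones separated by a plane, where cycles become invariant cones. We prove that every system of the larger family has at most four isolated crossing invariant cones, counted with multiplicity, and at most two if there is no sliding. Both bounds are sharp. For planar systems with a sliding segment, we show that the bound three remains valid when multiplicities and sliding cycles are counted, and that three crossing limit cycles require a real focus.
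\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Piecewise linear models of self-sustained oscillations have been in use since the work of Andronov, Vitt, and Khaikin \cite{AVK}. The basic one consists of two planar linear systems joined along the line $\Sigma=\{x_1=0\}$,
\begin{equation}\label{planar}
\dot\x=\begin{cases}A_L\x+\bb_L,& x_1<0,\\ A_R\x+\bb_R,& x_1>0,\end{cases}\qquad \x\in\R^2,
\end{equation}
where $A_L=(a^L_{ik})$, $A_R=(a^R_{ik})$, and solutions are taken in the sense of Filippov \cite{Fil}. Let $\ell_L,\ell_R$ be the first components of the two fields on $\Sigma$. The points with $\ell_L\ell_R>0$ are \emph{crossing} points. Those with $\ell_L\ell_R<0$ form the \emph{sliding region}, which is attracting where $\ell_L>0$ and repelling where $\ell_L<0$.

By a \emph{limit cycle} we mean an isolated closed orbit. It is \emph{crossing} if it meets $\Sigma$ only at crossing points. In that case its \emph{multiplicity} is that of the corresponding fixed point of the return map, and multiplicity one means hyperbolicity. A focus of one of the linear systems is \emph{real} if it lies in the open half-plane of that system.

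Lum and Chua \cite{LC} conjectured that a continuous system \eqref{planar} has at most one limit cycle, and Freire et al.\ \cite{FPRT} proved it. Carmona, Fern\'andez-S\'anchez, and Novaes \cite{CFN21} gave a short proof that also yields the hyperbolicity and the stability of the cycle. They extended this to all systems without sliding region \cite{CFNsew}, and bounded the number of crossing limit cycles of any system \eqref{planar} by eight \cite{CFN8}. Examples with three were known \cite{HY12,LP}, and the gap was closed in October 2026:

\medskip
\noindent{\bf Xu--Yu's Theorem.} (\cite{XY}) {\it System \eqref{planar} has at most three distinct crossing limit cycles.}
\medskip

This count ignores multiplicities and non-crossing cycles, on which there are partial results. Chen and Liu \cite{CL} obtained the bound two, with multiplicity, for two nodes. Arakaki and Panazzolo \cite{AP} proved that each crossing limit cycle has multiplicity at most two when both linear systems are saddles or diagonalizable nodes. The coexistence of sliding and crossing cycles was studied in \cite{CLNT,LiChen}.

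Here we solve the counting problem in the larger family
\begin{equation}\label{spatial}
\dot\x=\begin{cases}B_L\x,& x_1<0,\\ B_R\x,& x_1>0,\end{cases}\qquad \x\in\R^3,
\end{equation}
where $B_L$ and $B_R$ are arbitrary real matrices. We keep the notation $\Sigma,\ell_L,\ell_R$. System \eqref{spatial} moves rays to rays. A \emph{crossing cone} is a closed orbit of rays that meets $\Sigma$ and does so only at crossing points. An isolated one is a \emph{limit cone}, and its multiplicity is defined by the return map of rays.

System \eqref{planar} is the restriction to $x_3=1$ of its \emph{lift}, which is \eqref{spatial} with $B_j=\left(\begin{smallmatrix}A_j&\bb_j\\0&0\end{smallmatrix}\right)$, and its crossing limit cycles span limit cones. A general pair $B_L,B_R$ has no common invariant plane and is not a lift. Invariant cones have been studied for continuous systems in \cite{CFPT,CFF} and for a discontinuous family in \cite{HY16}. We know of no previous bound for the whole family \eqref{spatial}.

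\begin{theorem}\label{main}
System \eqref{spatial} has at most four limit cones, counted with multiplicity, and at most two if it has no sliding region. Both bounds are attained. If the multiplicities add up to four, then the limit cone nearest to the attracting (resp.\ repelling) sliding sector attracts (resp.\ repels) the nearby rays on the side of that sector.
\end{theorem}

We now return to the plane. If $a_{12}^La_{12}^R\leqslant0$, there are no crossing cycles. Without sliding region there is at most one crossing limit cycle, and it is hyperbolic \cite{CFNsew}. For all the remaining systems we strengthen Xu--Yu's Theorem as follows.

\begin{theorem}\label{main2}
Assume that system \eqref{planar} satisfies $a_{12}^La_{12}^R>0$ and has a sliding region, which is then a segment.
\begin{enumerate}
\item[(a)] There are at most three limit cycles, crossing or not, the crossing ones being counted with multiplicity.
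\item[(b)] Suppose that the multiplicities of the crossing limit cycles add up to three and that the segment is attracting (resp.\ repelling). Then $\tr(A_L)\tr(A_R)<0$, there is an unstable (resp.\ stable) real focus, and the innermost cycle is attracting (resp.\ repelling) from the inside.
\end{enumerate}
In particular, without a real focus there are at most two crossing limit cycles, counted with multiplicity.
\end{theorem}

The last bound is attained \cite{ALMT}, and it contains the upper bounds of \cite{AP,CL}.

Our proofs do not rely on \cite{XY}, but several ingredients have antecedents. From \cite{CF,CFN21,CFN8} we take the idea of treating the graph of a half-map as an integral curve and counting contacts with it. Maps between slopes, parametrized by the flight time, appear in \cite{CFPT}. The midpoint coordinates of Section \ref{sec:half} are used in \cite{XY}, and the monotonicity of the function $\Phi$ in Section \ref{sec:proof2} corresponds to an inequality found there. The reading of the Schwarzian derivative as the derivative of a Lorentzian curvature goes back to Ghys, see \cite{DO}. The main new step is Lemma \ref{key}: one half-map is a strict supersolution of a fourth order equation satisfied by the other.

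Section \ref{sec:prel} describes the half-maps of a linear system in $\R^3$ and shows how to compare them with other curves. Theorems \ref{main} and \ref{main2} are proved in Sections \ref{sec:proof} and \ref{sec:proof2}. The examples of Section \ref{sec:example} attain the bounds of Theorem \ref{main}, and Section \ref{sec:concl} contains final remarks.

\section{Canonical form and Poincar\'e half-maps}\label{sec:prel}

\subsection{Canonical form}
We assume that the sector $\Sigma_-=\{\ell_L<0,\ \ell_R<0\}$ is nonempty, since otherwise there are no crossing points. We identify each ray of $\Sigma$ with the line that contains it. The two crossing sectors $\pm\Sigma_-$ then become the same open arc $J$ of the projective line $\mathbb P$ of $\Sigma$.

Let $P_L$ send a ray with $\ell_L<0$ to its first return to $\Sigma$ under the forward flow of $B_L$, whenever this return exists and is transversal. Define $P_R$ in the same way, from $\ell_R<0$, with the backward flow of $B_R$. Let $\Gamma_L,\Gamma_R\subset\mathbb P\times\mathbb P$ be their graphs. Both maps will turn out to be decreasing, so the return map $P_R^{-1}\circ P_L$ is increasing and its periodic points are fixed. Hence the crossing cones correspond to the points of $\Gamma_L\cap\Gamma_R$ in $J\times J$, and their multiplicities are the intersection multiplicities.

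By the symmetry $\x\mapsto-\x$, both maps are forward half-maps, through $x_1>0$, of a system $\dot\x=B\x$, with $B=B_L$ or $B=-B_R$. Adding a multiple of the identity to $B$ does not affect the motion of rays, so we take $\tr B=0$. With $p(s)=s^3+ks+q$ the characteristic polynomial of $B$, the function $x=x_1$ satisfies
\begin{equation}\label{ode}
\dddot x+k\dot x+qx=0 .
\end{equation}
An affine coordinate on $\mathbb P$ is \emph{adapted} to $B$ if its point at infinity is the tangency line $x=\dot x=0$.

If the linear forms $x,\dot x,\ddot x$ are dependent, then $x$ solves a second order equation and the flight time is constant. The half-map, if it exists, is induced by a linear map that preserves each ray of the tangency line and reverses the sign of $\dot x$. Its graph is thus a decreasing straight line in adapted coordinates.

Otherwise $s=-\ddot x/\dot x$ is an adapted coordinate, which we call \emph{canonical}. An \emph{arch} is a solution of \eqref{ode} with $x(0)=x(\tau)=0$, $x>0$ on $(0,\tau)$, $\dot x(0)=1$, and $\dot x(\tau)<0$. The half-map $P$ sends $s_0=s(0)$ to $s_1=s(\tau)$.

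\subsection{Poincar\'e half-maps}\label{sec:half}
We write $V[u,v]$ for the divided difference of a function $V$. Thus $p[u,v]=u^2+uv+v^2+k$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The map $P$ is analytic. Its domain $I_0$ is an interval unbounded above, its range $I_1$ is an interval unbounded below, and
\[
P'(s_0)=\dot x(\tau)^{-3}<0,\qquad p(s_1)=P'(s_0)\,p(s_0).
\]
\item[(b)] If $u\in I_0$ and $p(u)\leqslant0$, or $u\in I_1$ and $p(u)\geqslant0$, then $p[u,\cdot]>0$ on $\R$. Moreover, $p[\cdot,\cdot]>0$ on $I_0\times I_1$.
\item[(c)] The map $P$ has a fixed point if and only if $p$ has nonreal roots. In that case the fixed point is the real root, and $s_0-P(s_0)$ takes all real values.
\item[(d)] The graphs corresponding to the same $k$ and different values of $q$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g$ solve \eqref{ode} with $g(0)=\dot g(0)=0$, $\ddot g(0)=1$. Then $\dot g^2-g\ddot g=g(-t)$, since both sides solve \eqref{ode} with $-q$ in place of $q$ and have the same initial data. Let $\tau_*\leqslant\infty$ be the first positive zero of $g(t)g(-t)$, and put $h=\dot g/g$. For $0<|t|<\tau_*$ we have $\dot h=-g(-t)/g(t)^2<0$, and $h=2/t+O(t)$ near $0$.

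The solution with initial data $(0,1,-s_0)$ is $x=\dot g-s_0g$. For $0<\tau<\tau_*$ and $s_0=h(\tau)$ it is an arch of length $\tau$. Conversely, take an arch of length $\tau$, and suppose that $g$ has a first zero $t_1$ in $(0,\tau]$. Then $x(t_1)=\dot g(t_1)\leqslant0$, so $t_1=\tau$, $\dot g(\tau)=0$, and $\dot x(\tau)=\ddot g(\tau)\geqslant0$, which is false. By time reversal, $g(-t)$ has no zero in $(0,\tau]$ either. Since $x(t)=\dot x(\tau)(\dot g-s_1g)(t-\tau)$, the graph of $P$ is
\begin{equation}\label{param}
(s_0,s_1)=(h(\tau),h(-\tau)),\qquad 0<\tau<\tau_* .
\end{equation}
As $\dot x(\tau)=-g(-\tau)/g(\tau)$, the formula for $P'$ follows. The Wronskian of $x,\dot x,\ddot x$ is constant and equals $\dot x^3p(s)$ where $x=0$. This gives the second formula.

(b) Along an arch, $v=\dot x/x$ goes from $+\infty$ to $-\infty$ with $\dot v<0$. Indeed, if $\dot v(t_0)=0$, then $\dot x-v(t_0)x$ has a double zero at $t_0$ and is a multiple of $g(t-t_0)$. This is impossible, because $g(t-t_0)$ is positive at $t=0$ and $t=\tau$, whereas $\dot x(0)>0>\dot x(\tau)$.

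The function $\xi=\ddot x+u\dot x+(u^2+k)x$ satisfies
\[
\dot\xi-u\xi=-p(u)x,\qquad \xi/x=\dot v+p[u,v].
\]
It vanishes at $0$ if $u=s_0$ and at $\tau$ if $u=s_1$. Under either hypothesis we get $\xi\geqslant0$, hence $p[u,v]\geqslant-\dot v>0$ for every $v$. It remains to consider $(u_0,u_1)\in I_0\times I_1$ with $p(u_0)>0>p(u_1)$. The case $u_0>u_1$ is clear. If $u_0<u_1$, then $u_1\in I_0$ and the first assertion applies.

(c) A fixed point is a root of $p$ by (a), and then the other roots are nonreal by (b). Conversely, suppose that $p$ has nonreal roots. Then $g$ is periodic, or its oscillating part dominates at one end of $\R$. So $\tau_*<\infty$, and $h(\tau)-h(-\tau)\to-\infty$ as $\tau\to\tau_*$.

(d) As a function of $v\in\R$, $\eta=-\dot v>0$ satisfies $d\eta/dv=3v-p(v)/\eta$. The quotient $(\eta-v^2)/v=-\ddot x/\dot x$ tends to $s_0$ at $+\infty$ and to $s_1$ at $-\infty$. Suppose that an arch for $\tilde p=s^3+ks+\tilde q$, $\tilde q\ne q$, has the same $s_0$ and $s_1$. Then $\eta-\tilde\eta=o(|v|)$ and
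\[
\frac{d}{dv}(\eta-\tilde\eta)=\chi\,(\eta-\tilde\eta)-\frac{q-\tilde q}{\eta},\qquad
\chi=\frac{\tilde p}{\eta\tilde\eta}=\frac1v+O(v^{-2}).
\]
So $(\eta-\tilde\eta)\exp(-\int_0^v\chi)$ is strictly monotone and tends to $0$ at both ends of $\R$, a contradiction.
\end{proof}

Given any affine coordinate $s$ on $\mathbb P$, put $s_0=m+r$ and $s_1=m-r$. A curve with $ds_1/ds_0<0$ becomes a graph $m=m(r)$ with $|m'|<1$. Along such a curve, primes denote derivatives with respect to $r$, and we set
\[
n=m'=\tanh\phi,\qquad \sigma=\sinh\phi,\qquad c=\cosh\phi,
\]
\[
\kappa=r\sigma'-\sigma,\qquad S=c\,\sigma'',\qquad \Psi=c\,(2+rS'/S),
\]
the last one where $S\neq0$. Thus $ds_1/ds_0=-e^{-2\phi}$, and $-2e^{-2\phi}S$ is the Schwarzian derivative of $s_0\mapsto s_1$.

For a function $V$ of one variable, with derivative $V_s$, put
\[
E_V=\tfrac{1-n}{2}V(s_0)+\tfrac{1+n}{2}V(s_1),\qquad G_V=\phi'\,V[s_0,s_1]-V_s[s_0,s_1].
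\]
Since $n'=(1-n^2)\phi'$, differentiation gives
\begin{equation}\label{EG}
E_V'=-(1-n^2)\,r\,G_V .
\end{equation}
The equation $E_V=0$ says that $V(s_1)=V(s_0)\,ds_1/ds_0$. For $V=p$ we have
\begin{equation}\label{G}
G_p=\rho\,\phi'-6m,\qquad \rho=p[s_0,s_1]=r^2+3m^2+k .
\end{equation}

Let $m=M(r)$ be the graph of $P$ in the canonical coordinate; we call it a \emph{canonical graph}. Along it, $E_p=G_p=0$ and $\rho>0$. Reversing an arch changes $(q,M)$ into $(-q,-M)$, and rescaling time rescales $s$. Therefore, in any adapted coordinate the graph has the form $m=m_*+M(\pm r)$, with $m_*\in\R$ and $M$ canonical.

\begin{lemma}\label{shape}
If $q=0$, then $M\equiv0$. If $q<0$, then along the canonical graph $m>0$, $\sigma<0$, $\sigma'>0$, $S<0$, and $m\to0$ as $r\to+\infty$. Moreover, for $q<0$:
\begin{enumerate}
\item[(i)] $\Psi\leqslant2c$ if $r\geqslant0$;
\item[(ii)] $\Psi<3c(1+n^2)$ if $r<0$;
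\item[(iii)] $\Psi<3c$ if $r<0$ and $\kappa\geqslant0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying \eqref{ode} by $x$ and integrating, we get $\dot x(\tau)^2-1=2q\int_0^\tau x^2dt$. So $\sgn n=\sgn q$ by Lemma \ref{basic}(a). By \eqref{param}, $m\to0$ as $r\to+\infty$. This settles the case $q=0$. For $q<0$ it gives $m>0$ and $\phi'=6m/\rho>0$.

Put $K=2mr-n\rho$. From $\rho'=2r+6mn$ and $\rho n'=6m(1-n^2)$ we find $K'=-4m<0$. Since $K>0$ for $r\geqslant0$, it is positive everywhere. The same relations give
\[
S=-\frac{6c^2K}{\rho^2},\qquad
\frac{\Psi}{c}=2-\frac{4mr}{K}-\frac{4r^2}{\rho},\qquad
\kappa=\frac{c\,(K+4mr)}{\rho}.
\]
These prove $S<0$, (i), and (iii). Inequality (ii) is equivalent to the positivity of
\[
Z=K\rho\,(1+3n^2)+4r^2K+4mr\rho .
\]
Now $Z(0)>0$, and $Z'=6K\big((1+n^2)r+3mn(3-n^2)\big)<0$ for $r\leqslant0$.
\end{proof}

For $q>0$ the signs of $m,\sigma,\sigma',S$ are reversed, and (i), (ii) hold unchanged. In particular, in an adapted coordinate the graph of a half-map is either straight or satisfies $\sigma'S\neq0$ everywhere.

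\subsection{Comparison with a half-map}\label{sec:comp}
In the next two lemmas, $G_p$ is evaluated along a curve other than the graph of $P$. Their statements are invariant under $r\mapsto-r$. They therefore apply in any adapted coordinate, once it is translated so that $m_*=0$.

\begin{lemma}\label{arc}
Let $m=m(r)$, $r_1\leqslant r\leqslant r_2$, be a $C^1$ and piecewise $C^2$ curve with $|m'|<1$. Suppose that it meets the canonical graph of $p$ transversally at both ends and lies strictly above (resp.\ below) it in between. Then $G_p<0$ (resp.\ $G_p>0$) at some interior point of the curve.
\end{lemma}

\begin{proof}
By the symmetry $m\mapsto-m$, let the curve lie above, and suppose that $G_p\geqslant0$ along it. At both ends, $E_p=-r\,p[s_0,s_1]\,(m'-M')$. If $r_1\geqslant0$, then $E_p(r_1)\leqslant0<E_p(r_2)$. If $r_2\leqslant0$, then $E_p(r_1)>0\geqslant E_p(r_2)$. Both contradict \eqref{EG}.

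Let now $r_1<0<r_2$ and $\mu=m(0)$. By Lemma \ref{basic}(c), $M(0)$ is the only real root of $p$, so $p(\mu)>0$. The curve is monotone and its ends lie on the graph, so it is contained in $I_0\times I_1$ and $\mu\in I_1$. By Lemma \ref{basic}(b), $\tilde p=p-p(\mu)$ has the simple root $\mu$ and two nonreal roots. By parts (c) and (d), its canonical graph $\tilde M$ is defined on $\R$, with $\tilde M(0)=\mu$ and $\tilde M>M$.

Let $H$ be the increasing analytic function determined by $\tilde p\,H_s=\tilde p_s(\mu)H$, $H(\mu)=0$, $H_s(\mu)=1$. Along any decreasing $C^1$ curve through $s_0=s_1=\mu$, the ratio $Q=-H(s_1)/H(s_0)$ is positive and extends continuously to $r=0$. For $r\neq0$,
\[
(\log Q)'=-\frac{2\tilde p_s(\mu)}{\tilde p(s_0)\tilde p(s_1)}\,E_{\tilde p},
\]
which has the sign of $E_{\tilde p}$. Thus $Q$ is a constant $Q_0$ along $\tilde M$. Along our curve, $E_{\tilde p}=E_p-E_p(0)\leqslant0$ by \eqref{EG}, so $Q$ is nonincreasing. But both ends lie below $\tilde M$, so $H(s_1)+Q_0H(s_0)<0$ there. As $H(s_0)$ has the sign of $r$, this gives $Q(r_1)<Q_0<Q(r_2)$, a contradiction.
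\end{proof}

Eliminating $k$ and $m_*$ from the equation $G_p=0$ leads to the fourth order expression
\[
\Omega=2rS-2c\sigma'+c\,(3\sigma-r\sigma')\,S'/S .
\]
It satisfies
\begin{equation}\label{rOmega}
r\Omega=2r^2S-6c\sigma+(2\sigma-\kappa)\Psi .
\end{equation}

\begin{lemma}\label{omega}
In an adapted coordinate, $\Omega\equiv0$ along the graph of a half-map that is not straight. If $\sigma'S\neq0$ and $\Omega>0$ along a curve, then $G_p$ cannot take successively a negative, a positive, and a negative value on it.
\end{lemma}

\begin{proof}
Put $U=G_p/\phi'=\rho-6mc/\sigma'$. Differentiation gives
\begin{equation}\label{UY}
U'=\frac{2SY}{\sigma'^2},\qquad Y'=\frac{\sigma'\,\Omega}{cS},\qquad\text{where}\quad
Y=3m-\frac{\sigma'(3\sigma-r\sigma')}{S}.
\end{equation}
The first assertion follows from $U\equiv0$, because $\Omega$ is unchanged by translations of $m$. In the second, $\sgn(\sigma'S)\,Y$ is increasing and has the sign of $(G_p/|\phi'|)'$. So $G_p/|\phi'|$ has no interior maximum.
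\end{proof}

Multiplicities are handled as follows. Let $m_L,m_R$ be analytic, and let $\delta=m_R-m_L$ have $N$ zeros, counted with multiplicity, in a compact interval, none at its ends. Write $\delta$ as a polynomial times a nonvanishing function, and move the roots slightly apart. We obtain a function $\tilde\delta$ with exactly $N$ zeros, all simple, and with the signs of $\delta$ at the ends. We call the curve $m=m_L+\tilde\delta$ a \emph{splitting} of $m_R$. It can be taken arbitrarily $C^4$-close to $m_R$, so it inherits any open condition on the derivatives of order at most four.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In a common coordinate on $J$, the parts of $\Gamma_L,\Gamma_R$ in $J\times J$ are graphs $m=m_L(r)$, $m=m_R(r)$ over intervals. We must count the zeros of the analytic function $\delta=m_R-m_L$. We assume $\delta\not\equiv0$, since otherwise no cone is isolated. Sharpness is shown in Section \ref{sec:example}.

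\subsection{Systems without sliding region}
Here $\ell_L$ and $\ell_R$ are proportional, so one coordinate is adapted to both systems. If a graph is straight, or if the convexities are opposite, then $\delta$ is affine or $\delta''$ never vanishes, and there are at most two zeros. Otherwise, after reflecting the coordinate, $m_j=\mu_j+M_j(\pm r)$ with $M_j$ canonical and $q_j<0$. If the two signs differ, then $\delta'$ never vanishes. So we may take both signs positive and, by interchanging the graphs and translating, $\mu_R\geqslant\mu_L=0$.

Suppose that there are at least three zeros, and consider $G_{p_L}$ along $\Gamma_R$. Since the function $G$ of $\Gamma_R$ itself vanishes there, $Y=3\mu_R$ in \eqref{UY}.

If $\mu_R>0$, then $U'<0<\phi'$, and $\delta>0$ for large $r$. Take a splitting on an interval at whose right end $\delta>0$. Its last three zeros bound arcs that lie first above and then below $\Gamma_L$. By Lemma \ref{arc}, $U$ takes a negative and then a positive value, which contradicts $U'<0$.

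If $\mu_R=0$, then $G_{p_L}=(k_L-k_R)\phi'$. For $k_L\ne k_R$ this never vanishes, which again contradicts Lemma \ref{arc} for a splitting. For $k_L=k_R$, the graphs are equal or disjoint by Lemma \ref{basic}(d).

\subsection{Systems with sliding region}
Now $w=\ell_L/\ell_R$ is adapted to the right system, $u=-1/w$ is adapted to the left one, and $J=\{w>0\}$. Quantities computed in $w$ carry a hat. Those computed in $u$, including $\delta$, do not.

The derivation $\partial=c\,d/dr$ satisfies $\partial s_0=e^{\phi}$, $\partial s_1=-e^{-\phi}$, and $\partial\phi=\sigma'$. Hence, along any decreasing curve in $J\times J$,
\begin{equation}\label{change}
\begin{gathered}
r=\frac{\hat r}{w_0w_1},\qquad \phi=\hat\phi-\log\frac{w_0}{w_1},\qquad \partial=w_0w_1\hat\partial,\\
\sigma'=w_0w_1\hat\sigma'-w_1e^{\hat\phi}-w_0e^{-\hat\phi}.
\end{gathered}
\end{equation}
It follows that $\kappa$ and $r\partial$ are the same in both coordinates. Therefore so are $r^2S=r\partial\kappa$ and $\Psi=r\partial\log|r^2S|$. In particular, $S$ and $\hat S$ have the same sign.

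Exchanging $s_0$ and $s_1$ in both graphs replaces $r$ by $-r$, and preserves convexity and the sign of $\delta$. We use this to arrange that $\Gamma_R$, unless it is straight in $w$, has the form $\hat m=m_*+M(\hat r)$ with $M$ canonical.

\begin{lemma}\label{key}
The following holds along $\Gamma_R\cap(J\times J)$.
\begin{enumerate}
\item[(a)] If $\Gamma_R$ is strictly concave in $w$, then $\sigma'<0$, $S>0$, and $\Omega>0$.
\item[(b)] If $\Gamma_R$ is strictly convex in $w$, then $S<0$, and $\Omega>0$ wherever $\sigma\leqslant0$ and $\sigma'\leqslant0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The signs of $S$ and $\sigma'$ follow from Lemma \ref{shape} and \eqref{change}. Let $f(\sigma)=\sigma\sqrt{1+\sigma^2}$ and $F=f[\sigma,\hat\sigma]$. Since $\hat\Omega=0$, subtracting the two versions of \eqref{rOmega} gives
\[
r\Omega=2(\hat\sigma-\sigma)(3F-\Psi).
\]
By \eqref{change}, $(\hat\sigma-\sigma)/r$ extends to a positive continuous function across $r=0$. So it suffices to show that $3F>\Psi$.

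Let $r\geqslant0$. With $a=(\phi+\hat\phi)/2$ and $d=(\phi-\hat\phi)/2$, we have
\[
F=\frac{\cosh2a\,\cosh d}{\cosh a},\qquad \hat c\leqslant e^{|a|}\cosh d,\qquad 2e^{|a|}\cosh a<3\cosh 2a .
\]
Hence $3F>2\hat c\geqslant\Psi$ by Lemma \ref{shape}(i).

Let $r<0$, so that $\sigma>\hat\sigma$. In case (a), $\hat\sigma>0$. As $f$ is convex on $[0,\infty)$, $F$ is at least the slope of $f$ at $\hat\sigma$, which is $\hat c(1+\hat n^2)$. Lemma \ref{shape}(ii) concludes. In case (b), $\hat\sigma<\sigma\leqslant0$. As $f$ is concave on $(-\infty,0]$, $F\geqslant f[0,\hat\sigma]=\hat c$. Moreover $\hat\kappa=r\sigma'-\sigma\geqslant0$, so Lemma \ref{shape}(iii) concludes.
\end{proof}

Suppose that $\delta$ has at least four zeros, counted with multiplicity. Then $\delta'$ has at least three and is not identically zero. The same is true of $\sigma_R-\sigma_L$, which is $\delta'$ times a positive analytic function. So $\sigma_R''-\sigma_L''$ has a zero and is not identically zero. Each of $S_L,S_R$ vanishes identically or nowhere. Hence both are nowhere zero, and they have the same sign.

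Translate $u$ so that $m_*=0$ for $\Gamma_L$, and write $G=G_{p_L}$. We claim that $\delta$ has exactly four zeros and is positive before the first and after the last. Since the signs of $\tilde\delta$ alternate, it is enough to exclude the following situation for a sufficiently close splitting of $m_R$:
\begin{equation}\label{pattern}
\begin{gathered}
\text{$\tilde\delta$ has consecutive zeros $r_1<r_2<r_3<r_4$}\\
\text{and signs $+,-,+$ between them.}
\end{gathered}
\end{equation}

\emph{Case 1: $\Gamma_R$ is concave in $w$.} Under \eqref{pattern}, Lemma \ref{arc} gives successive signs $-,+,-$ for $G$. This contradicts Lemmas \ref{omega} and \ref{key}(a).

\emph{Case 2: $\Gamma_L$ is convex in $u$.} Replace $(\Gamma_L,\Gamma_R,w,u)$ by $(\Gamma_R,\Gamma_L,1/w,-w)$. Both the roles of the graphs and the orientation of $J$ are reversed, so the claim is unchanged. It now follows from Case 1.

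\emph{Case 3: $\Gamma_R$ is convex in $w$ and $\Gamma_L$ is concave in $u$.} Here $S_R<0$, hence $S_L<0$. By Lemma \ref{shape}, the complete graph $\Gamma_L$ is $m_L=-M(-r)$, where $M$ is canonical with $q<0$. So $m_L$, $\sigma_L$, and $\sigma_L'$ are negative, and $m_L\to0$ as $r\to-\infty$.

Assume \eqref{pattern}. By compactness, the splitting satisfies the conclusion of Lemma \ref{key}(b). Along it, $\sigma-\sigma_L$ is positive at $r_1$ and negative at $r_2$. At its first zero in between, $\sigma=\sigma_L<0$ and $\sigma'\leqslant\sigma_L'<0$. Since $\sigma''<0$, the points of $(r_1,r_4]$ where $\sigma<0$ and $\sigma'<0$ form an interval $(r_0,r_4]$, with $r_1\leqslant r_0<r_2$.

By Lemma \ref{arc}, $G$ is positive somewhere in $(r_2,r_3)$ and negative somewhere in $(r_3,r_4)$. By Lemma \ref{omega}, $G\geqslant0$ on $[r_0,r_2]$. Lemma \ref{arc} then forces $r_0>r_1$. Note also that $\rho>0$ on $[r_1,r_2]$, by Lemma \ref{basic}(b). There are two possibilities at $r_0$.

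If $\sigma'(r_0)=0$, then $\sigma'>0$ and $\sigma<0$ on $(r_1,r_0)$. There $m<m_L(r_1)<0$, so $G>0$ by \eqref{G}. Thus $G\geqslant0$ on $[r_1,r_2]$, against Lemma \ref{arc}.

If $\sigma'(r_0)<0$, then $\sigma(r_0)=0$, and $G(r_0)\geqslant0$ gives $m(r_0)<0$. Continue the arc over $[r_0,r_2]$ to the left by the segment $m=m(r_0)$. Because $m_L(r_0)<m(r_0)<0$, this segment reaches the complete graph $\Gamma_L$, and it does so transversally. On the segment, $G=-6m>0$. The resulting $C^1$ curve contradicts Lemma \ref{arc}.

This proves the claim, and with it the bound four. When the bound is reached, $P_R>P_L$ in the coordinate $w$ before the first cone and after the last, so the return map increases $w$ there. The boundary ray $w=0$ of $\Sigma_-$ is adjacent to the attracting sector $\ell_L>0>\ell_R$, and the ray $w=\infty$ to the repelling one. The statement on stability follows. \qed

\section{Proof of Theorem \ref{main2}}\label{sec:proof2}

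Choose $y=\pm x_2$ on $\Sigma$ so that each $\ell_j$ is a positive multiple of $\theta_j-y$, where $\theta_L\neq\theta_R$. The segment is attracting exactly when $\theta_R<\theta_L$. By a linear change that fixes $\Sigma$ pointwise and preserves the half-planes, each linear system separately takes the form
\[
\dot x=T_jx-(y-\theta_j),\qquad \dot y=D_jx-a_j,\qquad T_j=\tr A_j,\quad D_j=\det A_j .
\]
Let $y_L$ be the forward half-map of the left system and $y_R$ the backward half-map of the right one. When it exists, $y_j$ is analytic and decreasing on an interval, and its graph $m=m_j(r)$ lies in the quadrant $y_0>\theta_j>y_1$. We use the following facts, which are collected in \cite[Section 2]{CFNsew}; see also \cite{CF}.
\begin{enumerate}
\item[(F1)] The graph is straight if $a_jT_j=0$. If $a_j\neq0$, then along it $E_{V_j}=0$ and $V_j(y_0)>0>V_j(y_1)$, where
\[
V_j(y)=\frac1{y-\theta_j}-\frac{T_j}{a_j}+\frac{D_j}{a_j^2}(y-\theta_j).
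\]
\item[(F2)] $\sgn(m_L-\theta_L)=-\sgn T_L$ and $\sgn(m_R-\theta_R)=\sgn T_R$.
\item[(F3)] The graph starts at the corner of its quadrant, unless the system has a real focus with $T_j\ne0$. In that case it starts at another boundary point. This point lies on the side $y_0=\theta_L$ (for $j=L$) or $y_1=\theta_R$ (for $j=R$) exactly when $T_j>0$.
\end{enumerate}
With $z=m-\theta_j$, along any decreasing curve in the quadrant we have
\begin{equation}\label{GV}
G_{V_j}=\phi'\,V_j[y_0,y_1]-\frac{2z}{(r^2-z^2)^2},\qquad
V_j[y_0,y_1]=\frac{D_j}{a_j^2}+\frac1{r^2-z^2}.
\end{equation}
By (F1) and \eqref{EG}, $m_j''$ has the sign of $m_j-\theta_j$ when $a_j\neq0$.

Let $\delta=m_R-m_L$, and let $N$ be the number of crossing limit cycles, counted with multiplicity.

\medskip
\emph{Step 1. We have $N\leqslant3$. If $N=3$, then $T_LT_R<0$ and $\delta$ has the sign of $\theta_L-\theta_R$ before its first zero.}

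Let $N\geqslant3$. Then neither graph is straight and their convexities agree, so $a_La_R\neq0$ and $T_LT_R<0$. Note that $\delta>0$ before its first zero exactly when the innermost crossing cycle is attracting from the inside.

If both $A_L$ and $A_R$ have nonreal eigenvalues, the plane $x_3=0$ is a further limit cone of the lift. The assertion then follows from Theorem \ref{main}.

Otherwise one graph starts at its corner. The assertion about $\delta$ is invariant under interchanging the graphs and under $m\mapsto-m$. So we may assume that $m_R(0)=\theta_R$ and that both graphs are convex. Then $m_j>\theta_j$, and $0<n<1$ along $m_R$. Between any two zeros of $\delta$, the graph of $m_R$ stays in both quadrants. It also satisfies $m_R>\theta_L$ there, because $m_R$ increases. Thus $\zeta_j=(m_R-\theta_j)/r\in(0,1)$ for $j=L,R$.

Put $U_j=G_{V_j}/\phi'$ along $m_R$. Differentiating \eqref{GV} gives
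\[
U_j'=\frac{2z}{(r^2-z^2)^2}\Big(n-(1/\phi')'-\Phi(\zeta_j)\Big),
\]
where
\[
\Phi(\zeta)=\frac1\zeta+\frac1{r\phi'}\left[n\Big(\frac1\zeta-\frac4{1+\zeta}\Big)-\frac{4(1-n)}{1-\zeta^2}\right].
\]
The functions $1/\zeta$, $1/\zeta-4/(1+\zeta)$, and $-1/(1-\zeta^2)$ are strictly decreasing on $(0,1)$, hence so is $\Phi$. Since $U_R\equiv0$, the sign of $U_L'$ is that of $\Phi(\zeta_R)-\Phi(\zeta_L)$, which is that of $\theta_R-\theta_L$.

Take a splitting of $m_R$. As $r>0$, the first paragraph of the proof of Lemma \ref{arc} applies with $V_L$ in place of $p$. So between consecutive zeros of $\tilde\delta$ there is a point where $U_L$ and $\tilde\delta$ have opposite signs. Since $U_L$ is strictly monotone, $N=3$, and $\tilde\delta$ has the sign of $\theta_R-\theta_L$ between its first two zeros. This proves Step 1.

\medskip
From now on we reverse time if necessary, so that $\theta_R<\theta_L$. At every point of $\Sigma$ at least one field points transversally towards $\Sigma$. Hence solutions are unique in forward time \cite[\S10]{Fil}.

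\medskip
\emph{Step 2. If $N\geqslant1$ and $\delta>0$ before its first zero, then for some $j$ system $j$ has an unstable real focus and the forward orbit of $(0,\theta_j)$ is not closed.}

Let $y^*$ be the first zero of $y_R-y_L$, and let $\alpha$ be the larger of the left endpoints of the two domains. Extend both maps continuously to $\alpha$. Then $y_R>y_L$ on $(\alpha,y^*)$, and
\[
y_L(\alpha)\leqslant y_R(\alpha)\leqslant\theta_R<\theta_L\leqslant\alpha .
\]

Suppose that $\alpha$ is the left endpoint for $y_L$. By (F3), $\alpha=\theta_L$ and the left system has an unstable real focus; we take $j=L$. By (F1), the slope of $y_L$ tends to $0$ at $\alpha$, while that of $y_R$ tends to a value in $[-\infty,0)$.

Otherwise (F3) gives $y_R(\alpha)=\theta_R$, and the right system has an unstable real focus; we take $j=R$. The orbit of $(0,\theta_R)$ reaches $(0,\alpha)$. The slope of $y_R$ tends to $-\infty$ at $\alpha$, while that of $y_L$ stays finite.

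In both cases $y_R-y_L$ decreases just after $\alpha$, so it is positive at $\alpha$ too. Hence $y<y_R^{-1}(y_L(y))<y^*$ for all $y\in[\alpha,y^*)$. The orbit of $(0,\theta_j)$ therefore spirals out to the innermost crossing cycle. This proves Step 2, and Steps 1 and 2 together prove (b).

\medskip
\emph{Step 3. Proof of (a).}

Let $N_0$ be the number of non-crossing limit cycles. Such a cycle meets the closed sliding segment and is not contained in it. It can leave the segment only at an endpoint $(0,\theta_j)$, along the orbit of system $j$, and it then returns to $\Sigma$ after some time $\tau$. From $\ddot x-T_j\dot x+D_jx=a_j$ we get
\[
\dot x(\tau)^2=2T_j\int_0^\tau\dot x^2\,dt ,
\]
so $T_j\geqslant0$. If $T_j=0$, the orbit returns to $(0,\theta_j)$ and is a closed orbit of a linear center, which is not isolated. By forward uniqueness, $N_0$ is therefore at most the number of positive traces. Under the hypothesis of Step 2 it is strictly smaller than that number.

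If at most one trace is positive, then $N_0\leqslant1$, and $N=3$ forces $N_0=0$. If both are positive, then $N_0\leqslant2$, and either $\delta$ is affine or $\delta''>0$. So $N\leqslant2$, and $N=2$ implies the hypothesis of Step 2, whence $N_0\leqslant1$. In all cases $N+N_0\leqslant3$. \qed

\section{Illustrative examples}\label{sec:example}

Consider system \eqref{planar} with
\[
A_L=\begin{pmatrix}4/3&-20/3\\ 377/750&-26/15\end{pmatrix},\qquad
A_R=\begin{pmatrix}19/50&-1\\ 1&19/50\end{pmatrix},\qquad
\bb_j=A_j\begin{pmatrix}1\\0\end{pmatrix}.
\]
Up to a translation, this is the version of the example of \cite{HY12} for which Llibre and Ponce \cite{LP} proved that three crossing limit cycles exist. The eigenvalues are $-1/5\pm i$ and $19/50\pm i$. The sliding segment $1/5<x_2<19/50$ is repelling and the real focus $(-1,0)$ is stable, as Theorem \ref{main2} requires. That theorem also shows that the three cycles are hyperbolic, that only the middle one is attracting, and that there is no other limit cycle of any kind.

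The lift has four limit cones: those over the three cycles, and the plane $x_3=0$. So the bound four is attained. By Theorem \ref{main} each cone has multiplicity one, so all four persist under arbitrary small perturbations of $B_L$ and $B_R$. The bound is thus attained on an open set of pairs of matrices, whose generic members are not lifts.

For the bound two, take the continuous example of \cite{CFN21}. In the notation of Section \ref{sec:proof2}, it has $\theta_L=\theta_R=0$, $a_L=a_R=-0.2$, $(T_L,D_L)=(0.4,3)$, and $(T_R,D_R)=(-0.3,0.1)$. Both matrices have nonreal eigenvalues, and the only equilibrium is an unstable focus. Large orbits spiral inwards, because $T_L/\sqrt{D_L}+T_R/\sqrt{D_R}<0$. Hence there is a limit cycle. Its cone and the plane $x_3=0$ are two limit cones of a system without sliding region.

\section{Conclusions and further directions}\label{sec:concl}

The bounds one and three for planar systems have the counterparts two and four for arbitrary homogeneous systems with two zones in $\R^3$. For a planar system with two foci, the extra cone is the cycle at infinity. No such bound can hold in $\R^4$. That family contains the lifts of the affine systems with two zones in $\R^3$, which can have Shilnikov homoclinic orbits and infinitely many isolated periodic orbits \cite{ACT}.

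Theorem \ref{main2} counts sliding cycles, but Theorem \ref{main} does not count sliding cones. We do not know whether the bound four survives when they are included.

\begin{thebibliography}{99}

\bibitem{AVK} A.~A. Andronov, A.~A. Vitt, and S.~E. Khaikin. \emph{Theory of oscillators}. Dover, New York, 1987.

\bibitem{AP} L.~Q. Arakaki and D.~Panazzolo. On the multiplicity of crossing limit cycles of double diagonalizable piecewise linear vector fields. arXiv:2611.23230, 2026.

\bibitem{ACT} A.~Arneodo, P.~Coullet, and C.~Tresser. Oscillators with chaotic behavior: an illustration of a theorem by Shil'nikov. \emph{J. Statist. Phys.}, 27:171--182, 1982.

\bibitem{ALMT} J.~C. Art\'es, J.~Llibre, J.~C. Medrado, and M.~A. Teixeira. Piecewise linear differential systems with two real saddles. \emph{Math. Comput. Simulation}, 95:13--22, 2014.

\bibitem{CLNT} J.~L. Cardoso, J.~Llibre, D.~D. Novaes, and D.~J. Tonon. Simultaneous occurrence of sliding and crossing limit cycles in piecewise linear planar vector fields. arXiv:1905.06427, 2019.

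\bibitem{CFF} V.~Carmona, S.~Fern\'andez-Garc\'ia, and E.~Freire. Saddle-node bifurcation of invariant cones in 3D piecewise linear systems. \emph{Phys. D}, 241:623--635, 2012.

\bibitem{CF} V.~Carmona and F.~Fern\'andez-S\'anchez. Integral characterization for Poincar\'e half-maps in planar linear systems. \emph{J. Differential Equations}, 305:319--346, 2021.

\bibitem{CFN21} V.~Carmona, F.~Fern\'andez-S\'anchez, and D.~D. Novaes. A new simple proof for Lum--Chua's conjecture. \emph{Nonlinear Anal. Hybrid Syst.}, 40:100992, 2021.

\bibitem{CFN8} V.~Carmona, F.~Fern\'andez-S\'anchez, and D.~D. Novaes. Uniform upper bound for the number of limit cycles of planar piecewise linear differential systems with two zones separated by a straight line. \emph{Appl. Math. Lett.}, 137:108501, 2023.

\bibitem{CFNsew} V.~Carmona, F.~Fern\'andez-S\'anchez, and D.~D. Novaes. Uniqueness and stability of limit cycles in planar piecewise linear differential systems without sliding region. \emph{Commun. Nonlinear Sci. Numer. Simul.}, 123:107257, 2023. arXiv:2207.14634.

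\bibitem{CFPT} V.~Carmona, E.~Freire, E.~Ponce, and F.~Torres. Bifurcation of invariant cones in piecewise linear homogeneous systems. \emph{Internat. J. Bifur. Chaos}, 15:2469--2484, 2005.

\bibitem{CL} L.~Chen and C.~Liu. The discontinuous planar piecewise linear system with two nodes has at most two limit cycles. arXiv:2506.07716, 2025.

\bibitem{DO} C.~Duval and V.~Ovsienko. Lorentzian worldlines and the Schwarzian derivative. \emph{Funct. Anal. Appl.}, 34:135--137, 2000.

\bibitem{Fil} A.~F. Filippov. \emph{Differential equations with discontinuous righthand sides}. Kluwer, Dordrecht, 1988.

\bibitem{FPRT} E.~Freire, E.~Ponce, F.~Rodrigo, and F.~Torres. Bifurcation sets of continuous piecewise linear systems with two zones. \emph{Internat. J. Bifur. Chaos}, 8:2073--2097, 1998.

\bibitem{HY12} S.-M. Huan and X.-S. Yang. On the number of limit cycles in general planar piecewise linear systems. \emph{Discrete Contin. Dyn. Syst.}, 32:2147--2164, 2012.

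\bibitem{HY16} S.-M. Huan and X.-S. Yang. On the number of invariant cones and existence of periodic orbits in 3-dim discontinuous piecewise linear systems. \emph{Internat. J. Bifur. Chaos}, 26, 2016.

\bibitem{LiChen} T.~Li and X.~Chen. Periodic orbits of linear Filippov systems with a line of discontinuity. arXiv:1910.08729, 2019.

\bibitem{LP} J.~Llibre and E.~Ponce. Three nested limit cycles in discontinuous piecewise linear differential systems with two zones. \emph{Dyn. Contin. Discrete Impuls. Syst. Ser. B}, 19:325--335, 2012.

\bibitem{LC} R.~Lum and L.~O. Chua. Global properties of continuous piecewise linear vector fields. Part I: Simplest case in $\R^2$. \emph{Internat. J. Circuit Theory Appl.}, 19:251--307, 1991.

\bibitem{XY} Z.~Xu and J.~Yu. A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line. arXiv:2610.39490, 2026.

\end{thebibliography}

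\end{document}
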